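\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\W{\mathcal{W}}
\def\Id{\mathrm{Id}}
\def\H{\mathsf{H}}
\def\sm{\mathsf{m}}
\def\sfc{\mathsf{c}}
\def\sigmamin{\sigma_{\min}}
\newcommand{\KL}[2]{\mathcal{D}(#1 \,\|\, #2)}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title{The sharp constant in the high-dimensional CLT for $\W_2$ distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ independent centered vectors in $\R^d$ with norms at most $\beta$ and a common covariance whose least eigenvalue is $\sigmamin^2$. We prove that their normalized sum is within quadratic transportation distance
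\[ (1+o(1))\,\frac{\sqrt{5d+7}}{6}\cdot\frac{\beta}{\sqrt n} \]
of a Gaussian. The term $o(1)$ is bounded by a negative power of $n\sigmamin^2/\beta^2$, uniformly in the dimension and in the distributions. The constant is optimal in every dimension, and the regular simplex attains it. If the covariances may differ, the optimal constant is $\sqrt{d/3}$.
\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent centered random vectors in $\R^d$ with covariance $\Sigma$ and $\|X_i\|\le\beta$. Write $S_n=n^{-1/2}\sum_i X_i$, and let $Z$ be a centered Gaussian with covariance $\Sigma$. We compare the two in the transportation distance
\[ \W_p(S_n,Z)=\inf\big(\E\|S_n-Z\|^p\big)^{1/p}, \]
the infimum being over all couplings. There are three things to ask about this error: its dependence on $n$, its dependence on $d$, and the constant in front.

The first two are understood. After a $\W_1$ bound of Valiant and Valiant \cite{VV10}, Zhai \cite{Z18} proved that $\W_2(S_n,Z)\le 5\sqrt d\,\beta(1+\log n)/\sqrt n$, and that lattice examples force an error of order $\beta\sqrt{d/n}$. Eldan, Mikulincer and Zhai \cite{EMZ20} reduced the logarithm to its square root. Bonis \cite{B20} removed it for identity covariance, and Fang, Su, Wang and Wang \cite{FSWW26} recently removed it for every covariance.

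This paper finds the constant. As with Esseen's constant in the Berry--Esseen theorem \cite{E56}, optimality is meant asymptotically, but our error term is uniform in $d$. Throughout, $C$ denotes a universal constant that may change from line to line.

\begin{theorem}\label{thm:main}
Let $X_1,\ldots,X_n$ be independent centered random vectors in $\R^d$, each with covariance $\Sigma$ and with $\|X_i\|\le\beta$ almost surely. Let $\sigmamin^2>0$ be the least eigenvalue of $\Sigma$, and put $L=n\sigmamin^2/\beta^2$. Then
\[ \W_2(S_n,Z)^2\le\frac{\beta^2}{n}\left(\frac{5d+7}{36}+\frac{Cd}{L^{1/23}}\right). \]
\end{theorem}

For example, if $\Sigma=\Id$ and $\beta=\sqrt d$, then $L=n/d$, and the leading term dominates as soon as $n/d$ exceeds a universal constant. That term cannot be lowered. Let $w(\lambda)$ denote the $\W_2$ distance between a centered Poisson variable of variance $\lambda$ and $\mathcal N(0,\lambda)$.

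\begin{proposition}\label{prop:lower}
Let the $X_i$ be uniform on the vertices of a regular simplex inscribed in the sphere of radius $\beta$ about $0\in\R^d$, so that $L=n/d$.
\begin{enumerate}
\item[(a)] For every $d$, $\displaystyle\lim_{n\to\infty}n\W_2(S_n,Z)^2=\frac{5d+7}{36}\,\beta^2$.
\item[(b)] If $d\to\infty$ and $n/d\to\lambda\in(0,\infty)$, then $\liminf\sqrt{n/d}\;\W_1(S_n,Z)\ge\beta\,w(\lambda)$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:lower}. Rio \cite{R11} showed that $w(\lambda)\to\sqrt5/6$ as $\lambda\to\infty$. So when $d$ and $L$ are both large, the best constant in front of $\beta\sqrt{d/n}$ is $\sqrt5/6=0.372\ldots$ for every $\W_p$ with $1\le p\le2$. This includes the distance studied in \cite{VV10}.

Part (b) also shows that the error term in Theorem \ref{thm:main} cannot be deleted. Let $\varphi$ be the standard normal density, and let $z_k$ be the normal quantile at level $\sum_{j\le k}e^{-1}/j!$. The monotone coupling gives $w(1)^2=2-2\sum_{k\ge0}\varphi(z_k)=0.174\ldots$, which exceeds $5/36=0.138\ldots$.

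If the summands may have different covariances, the answer changes.

\begin{theorem}\label{thm:general}
Let $X_1,\ldots,X_n$ be independent and centered with $\|X_i\|\le\beta$ almost surely. Define $Z$ and $L$ as above from $\Sigma=\frac1n\sum_i\Cov X_i$, assumed invertible. Then
\[ \W_2(S_n,Z)^2\le\frac{\beta^2}{n}\left(\frac d3+\frac{Cd}{L^{1/23}}\right). \]
There is no dimension in which $d/3$ can be replaced by a smaller number.
\end{theorem}

\begin{remark}
A few small or zero eigenvalues do no harm. Choose any $L>0$, and suppose that $k$ eigenvalues of $\Sigma$ are below $L\beta^2/n$. Apply either theorem to the projection onto the other eigenvectors, and sample the remaining Gaussian coordinates independently, as in \cite[Lemma 2.1]{Z18}. The same bounds follow, with $2kL$ added inside the parentheses.
\end{remark}

\subsection{Comparison with earlier bounds}

The strongest previous estimate that we know is in \cite{FSWW26}. With $X_i'$ an independent copy of $X_i$ and $\|x\|_{\Sigma^{-1}}^2=\langle x,\Sigma^{-1}x\rangle$, Proposition 3.1 of that paper gives
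\[ n\W_2(S_n,Z)^2\le\frac1{2n}\sum_{i}\E\,\|X_i'-X_i\|^2\,\|X_i'-X_i\|_{\Sigma^{-1}}^2 . \]
This yields $2(d+1)\beta^2$ in the setting of Theorem \ref{thm:main}, and $4d\beta^2$ in that of Theorem \ref{thm:general}. Our leading terms are $(5d+7)\beta^2/36$ and $d\beta^2/3$. The lower bound in \cite{Z18} is $d\beta^2/16$.

In dimension one, Rio \cite{R11} computed the limit of $\sqrt n\,\W_2(S_n,Z)$ for a fixed i.i.d.\ law. Its square is the sum of a lattice term and a skewness term. Our constant splits in the same way:
\[ \frac{5d+7}{36}=\frac{d+3}{12}+\frac{d-1}{18}. \]
In higher dimensions, Bonis \cite{B24} identified the skewness term for identity covariance. His lattice term has an unspecified constant, and his remainder depends on the dimension and on the law.

We do not optimize the exponent $1/23$ or compute $C$, and for moderate $L$ the bound of \cite{FSWW26} is the better one. We also leave open the best constant valid for all $L$ at once. In the setting of Theorem \ref{thm:main} and as $d\to\infty$, its square lies between $0.174$ and $2$.

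\subsection{Idea of the proof}\label{subsec:idea}

We move the sum toward a Gaussian by two orthogonal displacements. One is a function of a blurred copy of the sum, and it removes the skewness. The other is an independent vector $Y$, and it removes the discreteness.

From now on, take $\beta=1$ and use the following notation:
\[ S=\sum_iX_i,\qquad \Sigma_i=\Cov X_i,\qquad A=\sum_i\Sigma_i\succeq L\,\Id,\qquad \tau=L^{-1/23}, \]
\[ Q=\sum_i\E\|X_i\|^2\|X_i\|_{A^{-1}}^2,\qquad P=\sum_i\tr(\Sigma_iA^{-1}\Sigma_i). \]
Matrices and tensors carry the Hilbert--Schmidt norm. Then
\begin{equation}\label{eq:QP}
Q-P=\sum_i\E\big\|(X_iX_i^T-\Sigma_i)A^{-1/2}\big\|^2,\qquad 0\le P\le Q\le d .
\end{equation}
For equal covariances, $P=\tr\Sigma\le1$. Set
\[ q=\frac{d+3}{12(d+1)}(Q+P)\ \text{ for Theorem \ref{thm:main}},\qquad q=\frac{d+P}{6}\ \text{ for Theorem \ref{thm:general}}. \]
We write $I(\cdot\,;\cdot)$ for mutual information and $\tau_0$ for a small universal constant. The main step is the construction of $Y$.

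\begin{lemma}\label{lem:dither}
If $\tau\le\tau_0$, there is a centered random vector $Y$, independent of the $X_i$, such that:
\begin{enumerate}
\item[(a)] $\E\|Y\|^2\le q+C\tau d$;
\item[(b)] $\E e^{\langle u,Y\rangle}\le e^{C\tau^{-2}\|u\|^2}$ for all $u\in\R^d$;
\item[(c)] $I(N;S+Y+N)\le C\tau^6d$ for every centered Gaussian $N$ that is independent of $(S,Y)$ and has $\Cov N\preceq\tau^{-4}\Id$.
\end{enumerate}
\end{lemma}

Part (c) says that $S+Y$ is already smooth at a scale much larger than one summand. If $S$ lives on a lattice, the natural choice of $Y$ is uniform on a fundamental domain. This is the dither of quantization theory \cite{ZF96}, which also appears in entropic limit theorems \cite{BM19,GK21}.

In general there is no lattice, and we have to find one. After a slight blurring, $S$ carries only $O(d/\tau)$ units of information about the individual summands in total. Its law is therefore almost invariant under translation by the difference of two typical values of a summand. We generate a lattice from $d$ such differences, chosen by volume sampling \cite{DRVW06}. Submodularity of entropy \cite{KV83} then turns approximate invariance into (c), whatever the shape of the fundamental domain. That freedom lets us use the optimal shape.

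\subsection{Organization of the paper}

Section \ref{sec:main} derives both theorems from Lemma \ref{lem:dither} and from Lemma \ref{lem:smooth}, which concerns the blurred sum. Section \ref{sec:transport} contains the transportation inequality behind Lemma \ref{lem:smooth}. The two lemmas are proved in Sections \ref{sec:smooth} and \ref{sec:dither}. The lower bounds and three auxiliary facts are in the appendix.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:main}

Let $Z_B$ denote a centered Gaussian with covariance $B$, and let $h$ denote differential entropy. For a random vector $\Theta$, define
\[ \W_2(T,T'\mid\Theta)^2=\E\,\W_2\big(\Law(T\mid\Theta),\Law(T'\mid\Theta)\big)^2 . \]
This distance obeys the triangle inequality. Coupling conditionally on $\Theta$ shows that it bounds $\W_2(T-\xi(\Theta),T'-\xi(\Theta))$ for any square-integrable $\xi(\Theta)$.

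We use two standard facts. If $N$ is a Gaussian independent of $T$ and $\Cov N\succeq\lambda\Id$, then
\begin{equation}\label{eq:channel}
I(T;T+N)=h(T+N)-h(N)\le\frac{\E\|T\|^2}{2\lambda}.
\end{equation}
If a weakly continuous curve of probability measures solves $\partial_t\mu_t+\operatorname{div}(v_t\mu_t)=0$, then by \cite[Theorem 8.3.1]{AGS08}
\begin{equation}\label{eq:BB}
\W_2(\mu_a,\mu_b)\le\int_a^b\|v_t\|_{L^2(\mu_t)}\,dt .
\end{equation}

\begin{lemma}\label{lem:info}
Let $T,V,\Theta$ have any joint law with finite second moments. If $\E e^{\langle u,V\rangle}\le e^{\sigma^2\|u\|^2/2}$ for all $u$, then
\[ \W_2(T,T+V\mid\Theta)^2\le2\sigma^2\sup_{0<t<1}I(V;T+tV,\Theta). \]
\end{lemma}
\begin{proof}
Given $\Theta$, the laws of $T+tV$ solve the continuity equation with velocity $v_t=\E[V\mid T+tV,\Theta]$. For any law $\nu$ with mean $v$, the variational formula for relative entropy gives $\langle u,v\rangle\le\KL{\nu}{\Law V}+\sigma^2\|u\|^2/2$. Hence $\|v\|^2\le2\sigma^2\KL{\nu}{\Law V}$. Taking $\nu$ to be the conditional law of $V$ gives $\E\|v_t\|^2\le2\sigma^2I(V;T+tV,\Theta)$. Now apply \eqref{eq:BB} and Cauchy--Schwarz.
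\end{proof}

Put $K=\tau^{-2}$, $\epsilon=\tau^2$ and $B=A+K^2\Id$. Let $N_1,N_2,N_3$ be centered Gaussians, independent of each other and of everything else, with covariances $K^2\Id$, $\epsilon B$ and $\frac{\epsilon}{1+\epsilon}B$. Define
\[ R=S+N_1,\qquad\Theta=R+N_2,\qquad\hat Z=\frac{\Theta}{1+\epsilon}+N_3 . \]

\begin{lemma}\label{lem:smooth}
For every $L>0$,
\begin{equation}\label{eq:crude}
\W_2(S,Z_A)^2\le12d .
\end{equation}
If $\tau\le\tau_0$, then also
\begin{align}
\W_2(R,\hat Z\mid\Theta)^2&\le C\tau^2d,\label{eq:meso}\\
\W_2\big(\Theta/\sqrt{1+\epsilon},\,Z_B\big)^2&\le\frac{Q-P}{18}+C\tau d .\label{eq:macro}
\end{align}
\end{lemma}

The bound \eqref{eq:crude} is known with a better constant \cite{FSWW26}. We include it because it comes out of the same calculation.

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:general}]
By \eqref{eq:crude}, we may assume that $\tau\le\tau_0$. Take $Y$ from Lemma \ref{lem:dither}, and note that $\E\|Y\|^2\le Cd$. We first show that, given $\Theta$, the vector $S+Y$ is close to $\hat Z$.

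\emph{Adding $N_1$.} Fix $t\in(0,1)$. Let $O=S+Y+tN_1$ and $O'=\Theta-O=(1-t)N_1-Y+N_2$. Then
\[ I(N_1;O,\Theta)=I(N_1;O)+I(N_1;O'\mid O)\le I(N_1;O)+h(O')-h(N_2). \]
The first term is at most $C\tau^6d$ by Lemma \ref{lem:dither}(c). By \eqref{eq:channel}, the rest is at most $CK^2d/(\epsilon L)=C\tau^{17}d$. Lemma \ref{lem:info} gives
\[ \W_2(S+Y,R+Y\mid\Theta)^2\le CK^2\tau^6d=C\tau^2d . \]

\emph{Removing $Y$.} Given $N_1+N_2$, the vector $N_1$ is Gaussian with covariance $(K^{-2}\Id+(\epsilon B)^{-1})^{-1}\succeq\frac12K^2\Id$. So by \eqref{eq:channel},
\[ I(Y;R+tY,\Theta)\le I(Y;S,\,N_1+tY,\,N_1+N_2)=I(Y;N_1+tY\mid N_1+N_2)\le\frac{Cd}{K^2}. \]
Lemmas \ref{lem:info} and \ref{lem:dither}(b) give $\W_2(R+Y,R\mid\Theta)^2\le C\tau^2d$. Together with \eqref{eq:meso}, the two steps show that
\begin{equation}\label{eq:local}
\W_2(S+Y,\hat Z\mid\Theta)\le C\tau\sqrt d .
\end{equation}

\emph{Combining the displacements.} Since $\Theta$ has a density, Brenier's theorem and \eqref{eq:macro} provide a function $\xi$ with
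\[ \frac{\Theta}{1+\epsilon}-\xi(\Theta)\sim\mathcal N\Big(0,\frac{B}{1+\epsilon}\Big),\qquad\E\|\xi(\Theta)\|^2\le\frac{Q-P}{18}+C\tau d . \]
Then $\hat Z-\xi(\Theta)$ has the law of $Z_B$. By \eqref{eq:local},
\[ \W_2(S,Z_B)\le\big(\E\|Y-\xi(\Theta)\|^2\big)^{1/2}+C\tau\sqrt d . \]
Because $Y$ is centered and independent of $\Theta$, the expectation equals $\E\|Y\|^2+\E\|\xi(\Theta)\|^2$. Coupling along the eigenvectors of $A$ gives $\W_2(Z_A,Z_B)^2\le dK^4/(4L)\le\tau^2d$. Therefore
\[ n\W_2(S_n,Z)^2=\W_2(S,Z_A)^2\le q+\frac{Q-P}{18}+C\tau d . \]

In both settings, $q+(Q-P)/18$ is increasing in $Q$ and in $P$. For Theorem \ref{thm:main} we insert $Q=d$ and $P=1$, which gives $\frac{d+3}{12}+\frac{d-1}{18}=\frac{5d+7}{36}$. For Theorem \ref{thm:general} we insert $Q=P=d$, which gives $d/3$.
\end{proof}

\section{A transportation inequality}\label{sec:transport}

For a centered random vector $F$ with a smooth positive density $p$, define the random vectors
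\[ \psi(F)=-\nabla\log p(F),\qquad\rho(F)=\Cov(F)\,\psi(F)-F . \]
Thus $\rho(F)=0$ when $F$ is Gaussian. If $F=T+N$, where $N\sim\mathcal N(0,\Gamma)$ is independent of $T$, then integration by parts gives
\begin{equation}\label{eq:tweedie}
\psi(F)=\E[\Gamma^{-1}N\mid F].
\end{equation}

Both parts of the next lemma are essentially known. Part (a) is a conditional form of the inequalities in \cite[Section 2]{EMZ20} and \cite[Proposition 3.2]{FSWW26}, and it rests on a martingale property from \cite{L13}. Part (b) goes back to Otto and Villani \cite{OV00}.

\begin{lemma}\label{lem:flow}
Let $R$ be any centered random vector with invertible covariance $B$. Let $F_s=R+\sqrt s\,Z_B$ with $Z_B$ independent of $R$, and put $\mathcal E(s)=\E\|\rho(F_s)\|^2$. For $0<\epsilon<\infty$:
\begin{enumerate}
\item[(a)] $\displaystyle\E\,\W_2\Big(\Law(R\mid F_\epsilon),\,\mathcal N\Big(\frac{F_\epsilon}{1+\epsilon},\frac{\epsilon B}{1+\epsilon}\Big)\Big)^2\le2\int_0^\epsilon\frac{s\,\mathcal E(s)}{(1+s)^3}\,ds$. The same integral over $(0,\infty)$ bounds $\W_2(R,Z_B)^2$.
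\item[(b)] $\displaystyle\W_2\big(F_\epsilon/\sqrt{1+\epsilon},\,Z_B\big)\le\frac12\int_\epsilon^\infty\frac{\sqrt{\mathcal E(s)}}{(1+s)^{3/2}}\,ds$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $W_t$ be a Brownian motion with covariance $tB$, independent of $R$. Let $\theta_t=tR+W_t$, with natural filtration $\mathcal F_t$. The pair $(R,\theta_t/t)$ has the law of $(R,F_{1/t})$, and $a_t:=\E[R\mid\mathcal F_t]=\E[R\mid\theta_t]$.

The process $v_t=(1+t)a_t-\theta_t$ is a martingale, and \eqref{eq:tweedie} gives $v_t=-\rho(\theta_t/t)$. By the innovation theorem \cite[Chapter 7]{LS01}, $\tilde W_t=\theta_t-\int_0^ta_r\,dr$ is an $\mathcal F_t$-Brownian motion with covariance $tB$. We have
\[ d\,\frac{\theta_t}{1+t}=\frac{d\tilde W_t}{1+t}+\frac{v_t\,dt}{(1+t)^2}, \]
and $\theta_t/(1+t)\to R$ in $L^2$. So for $t_0=1/\epsilon$,
\[ R=\left(\frac{\theta_{t_0}}{1+t_0}+\int_{t_0}^\infty\frac{d\tilde W_t}{1+t}\right)+\int_{t_0}^\infty\frac{v_t\,dt}{(1+t)^2}. \]
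Given $\theta_{t_0}$, the term in parentheses has the required Gaussian law. Since $\E\langle v_t,v_{t'}\rangle=\mathcal E(1/t)$ for $t\le t'$, the last term has second moment $2\int_{t_0}^\infty\mathcal E(1/t)(1+t)^{-3}dt$. Substitute $s=1/t$. The choice $t_0=0$ gives the second claim.

(b) By the heat equation, the laws of $F_s$ solve the continuity equation with velocity $\frac12B\psi(F_s)$. So the laws of $F_s/\sqrt{1+s}$ solve it with velocity $\frac12(1+s)^{-3/2}\rho(F_s)$. They converge to the law of $Z_B$, and \eqref{eq:BB} applies.
\end{proof}

\section{Proof of Lemma \ref{lem:smooth}}\label{sec:smooth}

\subsection{A score computation}

We estimate $\rho$ using exchangeable pairs and Hermite expansions, following \cite{B20,FK23}. The use of Bessel's inequality in this context is from \cite{FSWW26}.

Let $(f_i,w_i)$ be independent bounded random pairs, with $w_i\in\R^d$ and with $f_i$ in a Euclidean space. Suppose that $\sum_i\E w_iw_i^T\preceq\lambda\Id$. Then
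\begin{equation}\label{eq:bessel}
\Big\|\sum_i\E f_i\otimes w_i\Big\|^2\le\lambda\sum_i\E\|f_i\|^2 .
\end{equation}
Indeed, for scalar $f_i$ the map $(f_i)\mapsto\sum_i\E f_iw_i$ composed with its adjoint is $\sum_i\E w_iw_i^T$. The general case follows by summing over coordinates.

Let $G$ be an independent standard Gaussian, and put $\H(w)=e^{\langle w,G\rangle-\|w\|^2/2}$. Then $\E\,\H(w)\phi(G)=\E\phi(G+w)$. Expand $\H(w)=\sum_{k\ge0}\H_k(w)$, where $\H_k$ is homogeneous of degree $k$ in $w$. We have $\H_0=1$, $\H_1(w)=\langle w,G\rangle$ and
\[ \E\,\H_k(w)\H_l(w')=\mathbf 1_{k=l}\,\langle w,w'\rangle^k/k! . \]
Separate each order into its conditional mean and its centered part:
\[ \sm_k(f)=\sum_i\E[f_i\H_k(w_i)\mid G],\qquad\sfc_k(f)=\sum_if_i\H_k(w_i)-\sm_k(f). \]
Terms of different type or different order are orthogonal in $L^2$. Independence and \eqref{eq:bessel} give, respectively,
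\begin{equation}\label{eq:hermite}
\E\|\sfc_k(f)\|^2\le\frac1{k!}\sum_i\E\|f_i\|^2\|w_i\|^{2k},\qquad
\E\|\sm_k(f)\|^2\le\frac{\lambda}{k!}\sum_i\E\|f_i\|^2\|w_i\|^{2k-2},
\end{equation}
where $k\ge1$ in the second bound.

Write $D_i=X_i'-X_i$, with independent copies $X_i'$, and $U=\sum_i(X_iX_i^T-\Sigma_i)$.

\begin{lemma}\label{lem:score}
Let $F=S+N$, where $N\sim\mathcal N(0,\Gamma)$ is independent of the summands and $\Gamma\succeq sA$ for some $s>0$. Put $y_i=\frac14\|D_i\|_{\Gamma^{-1}}^2$. For every $u\in\R^d$,
\begin{equation}\label{eq:score1}
\E\langle u,\rho(F)\rangle^2\le\sum_i\E\langle u,D_i\rangle^2\,\Phi_s(y_i),\qquad
\Phi_s(y)=\begin{cases}2y+y^2/s,&y\le1,\\ 1+1/s,&y>1.\end{cases}
\end{equation}
If all $y_i\le1$ almost surely, then
\begin{equation}\label{eq:score2}
\E\Big\|\rho(F)+\tfrac12\E[U\Gamma^{-1}N\mid F]\Big\|^2\le(1+1/s)\sum_i\E\|D_i\|^2y_i^2 .
\end{equation}
\end{lemma}
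\begin{proof}
Take $G=\Gamma^{-1/2}N$ and $w_i=\frac12\Gamma^{-1/2}D_i$. Then $\|w_i\|^2=y_i$, and we may take $\lambda=1/s$. By \eqref{eq:tweedie},
\[ \rho(F)=\E[A\Gamma^{-1}N-S\mid F]=\E[\sm_1(D)+\sfc_0(D)\mid F]. \]

Let $\chi_i=\mathbf 1_{y_i\le1}$ and $\bar\chi_i=1-\chi_i$. Exchanging $X_i$ and $X_i'$ reverses $D_i$ and fixes $F+D_i/2$. So for every bounded $\phi$,
\[ \E\,\chi_iD_i\H(w_i)\phi(F)=\E\,\chi_iD_i\,\phi(F+D_i/2)=0 . \]
In other words, $\E[\sum_k(\sm_k+\sfc_k)(\chi D)\mid F]=0$. The same symmetry gives $\sm_k(\chi D)=0$ for even $k$. Subtracting,
\[ \rho(F)=\E\Big[\sfc_0(\bar\chi D)+\sm_1(\bar\chi D)-\sum_{k\ge1}\sfc_k(\chi D)-\sum_{k\ge3}\sm_k(\chi D)\ \Big|\ F\Big]. \]
Take the inner product with $u$, and use Jensen's inequality and \eqref{eq:hermite}. This proves \eqref{eq:score1}, because $e^y-1\le2y$ and $\sum_{k\ge3}y^{k-1}/k!\le y^2$ on $[0,1]$.

If all $\chi_i=1$, the first two terms vanish, and $\E[\sfc_1(D)\mid F]=\frac12\E[U\Gamma^{-1}N\mid F]$. Bounding the remaining terms with $e^y-1-y\le y^2$ proves \eqref{eq:score2}.
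\end{proof}

\subsection{Estimates at small scales}

Put $\ell_i=\frac14\|D_i\|_{A^{-1}}^2$. Since $\|D_i\|\le2$,
\begin{equation}\label{eq:ell}
\ell_i\le1/L,\qquad\sum_i\E\|D_i\|^2\ell_i\le2d .
\end{equation}

For \eqref{eq:crude}, apply Lemma \ref{lem:flow}(a) to $S$. Here $\Gamma=sA$ and $y_i=\ell_i/s$. For every $\ell>0$,
\[ \int_0^\infty\frac{s\,\Phi_s(\ell/s)}{(1+s)^3}\,ds\le\ell+\int_\ell^\infty\Big(\frac{2\ell}{(1+s)^3}+\frac{\ell^2}{s^2}\Big)ds\le3\ell . \]
Summing \eqref{eq:score1} over an orthonormal basis and using \eqref{eq:ell} gives \eqref{eq:crude}.

In the rest of the section we apply Lemma \ref{lem:flow} to $R=S+N_1$. Then $F_\epsilon$ can be taken to be $\Theta$, and $F_s$ has the form $S+N$ with
\[ \Gamma=K^2\Id+sB\succeq sA,\qquad y_i\le\min(K^{-2},\ell_i/s). \]
In particular $y_i\le1$, and
\[ \int_0^\epsilon s\,\Phi_s(y_i)\,ds\le2\epsilon\ell_i+\int_0^\infty\min(K^{-4},\ell_i^2/s^2)\,ds=2(\epsilon+K^{-2})\ell_i . \]
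With Lemma \ref{lem:flow}(a), \eqref{eq:score1} and \eqref{eq:ell}, this proves \eqref{eq:meso}.

\subsection{Completing the proof}

To obtain the constant $1/18$ we split the sum into blocks. The following lemma is proved in Appendix \ref{app:blocks}.

\begin{lemma}\label{lem:blocks}
If $\tau\le\tau_0$ and $2\le M\le2/\tau$, the indices can be partitioned into blocks $\mathcal B_1,\ldots,\mathcal B_M$ such that the matrices $A_b=\sum_{i\in\mathcal B_b}\Sigma_i$ satisfy
\[ (1-\tau)A/M\preceq A_b\preceq(1+\tau)A/M . \]
\end{lemma}

Fix $s\ge\epsilon$, write $F=F_s$, and take $M=\lceil1/\tau\rceil$. Split $N$ into independent Gaussians $N^{(b)}$ of covariance $\Gamma_b=\Gamma/M\succeq\frac s2A_b$. Define
\[ F^{(b)}=\sum_{i\in\mathcal B_b}X_i+N^{(b)},\qquad\psi_b=\psi(F^{(b)}),\qquad J_b=\E\psi_b\psi_b^T . \]

\emph{The score of a block.} Apply \eqref{eq:score1} to $F^{(b)}$, with $s/2$ in place of $s$. There $y_i\le M/(sL)\le2\tau^{20}$, so $\rho_b=\rho(F^{(b)})$ satisfies $\E\rho_b\rho_b^T\preceq\tau A_b$. Now $(A_b+\Gamma_b)\psi_b=F^{(b)}+\rho_b$. The two terms on the right are uncorrelated, because $\E F^{(b)}\psi_b^T=\Id$. Hence
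\begin{equation}\label{eq:J}
J_b\preceq(1+\tau)(A_b+\Gamma_b)^{-1}\preceq\frac{(1+C\tau)M}{1+s}A^{-1}.
\end{equation}

\emph{The quadratic statistic of a block.} Let $U_b=\sum_{i\in\mathcal B_b}(X_iX_i^T-\Sigma_i)$ and $\bar U_b=\E[U_b\mid F^{(b)}]$. Put $f_i=(X_iX_i^T-\Sigma_i)A^{-1/2}$ and $\gamma_b=\sum_{i\in\mathcal B_b}\E\|f_i\|^2$. By \eqref{eq:QP}, $\sum_b\gamma_b=Q-P$. We claim that
\begin{equation}\label{eq:U}
\E\|\bar U_bA^{-1/2}\|^2\le\frac{1+C\tau}{1+s}\,\gamma_b .
\end{equation}
Use \eqref{eq:hermite} for the indices in $\mathcal B_b$, with $G=\Gamma_b^{-1/2}N^{(b)}$, $w_i=-\Gamma_b^{-1/2}X_i$ and $\lambda=2/s$. Since $f_i$ is centered,
\[ \E f_i\H(w_i)\phi(F^{(b)})=\E f_i\,\phi(F^{(b)}-X_i)=0 \]
for bounded $\phi$. Thus
\[ \bar U_bA^{-1/2}=-\E[\sm_1(f)\mid F^{(b)}]-\E\Big[\sum_{k\ge1}\sfc_k(f)+\sum_{k\ge2}\sm_k(f)\ \Big|\ F^{(b)}\Big]. \]
By \eqref{eq:tweedie}, the first term is the linear map $z\mapsto\sum_{i\in\mathcal B_b}\E f_i\langle X_i,z\rangle$ evaluated at $\psi_b$. By \eqref{eq:bessel} and \eqref{eq:J}, its second moment is
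\[ \Big\|\sum_{i\in\mathcal B_b}\E f_i\otimes J_b^{1/2}X_i\Big\|^2\le\big\|J_b^{1/2}A_bJ_b^{1/2}\big\|_{\rm op}\,\gamma_b\le\frac{1+C\tau}{1+s}\,\gamma_b . \]
Since $\|w_i\|^2\le M/(sL)\le1$, the second term has second moment at most
\[ \Big(2+\frac2s\Big)\frac{M}{sL}\,\gamma_b=\frac{2M(1+1/s)^2}{L}\cdot\frac{\gamma_b}{1+s}\le\frac{C\tau^{18}\gamma_b}{1+s}. \]
This proves \eqref{eq:U}.

\emph{Averaging over pairs of blocks.} Let $b\ne c$, and let $\phi$ be smooth with compact support. Integrating by parts, first in $N$ and then in $F^{(c)}$, gives
\[ \E\,U_b\Gamma^{-1}N\phi(F)=\E\,U_b\nabla\phi(F)=\E\,\bar U_b\nabla\phi(F)=\E\,\bar U_b\psi_c\,\phi(F). \]
Therefore $\E[U\Gamma^{-1}N\mid F]=\E[\Xi\mid F]$, where $\Xi=\frac1{M-1}\sum_{b\ne c}\bar U_b\psi_c$. The variables $\bar U_b$ and $\psi_b$ are centered functions of $F^{(b)}$, and the blocks are independent. So the contributions to $\Xi$ of different unordered pairs are orthogonal. By \eqref{eq:J} and \eqref{eq:U},
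\[ \E\|\Xi\|^2\le\frac{2}{(M-1)^2}\sum_{b\ne c}\E\tr(\bar U_bJ_c\bar U_b^T)\le\frac{2(1+C\tau)(Q-P)}{(1+s)^2}. \]

By \eqref{eq:ell}, the right side of \eqref{eq:score2} is at most $Cd/(\epsilon^3L)\le C\tau^2d$. Hence for all $s\ge\epsilon$,
\[ \sqrt{\mathcal E(s)}\le\frac{1}{1+s}\sqrt{\frac{Q-P}{2}}+C\tau\sqrt d . \]
Since $\frac12\int_0^\infty(1+s)^{-5/2}ds=\frac13$, Lemma \ref{lem:flow}(b) bounds the distance in \eqref{eq:macro} by $\sqrt{(Q-P)/18}+C\tau\sqrt d$. Squaring completes the proof of Lemma \ref{lem:smooth}.\qed

\section{Proof of Lemma \ref{lem:dither}}\label{sec:dither}

Let $G$ be an independent standard Gaussian. Put $\tilde S=S+\sqrt\tau\,G$ and $\eta=\tau^7$. We will take $Y=Y_0+\sqrt\tau\,G$, where $Y_0$ is uniform on a fundamental domain of a random lattice.

\subsection{Two entropy computations}

For independent $V$ and $T$, write $\Delta(V;T)=I(V;T+V)=h(T+V)-h(T)$. For independent arguments, data processing and the definition give
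\begin{equation}\label{eq:submod}
\Delta(V;T+T')\le\Delta(V;T),\qquad\Delta(V+V';T)=\Delta(V;T)+\Delta(V';T+V).
\end{equation}
In particular, $\Delta$ is subadditive in its first argument.

For $\|x\|\le1$, let $\kappa_i(x)=\KL{\Law(\tilde S-X_i+x)}{\Law\tilde S}$. Let $\zeta$ be an independent variable that is uniform on $\{0,1\}$. The first lemma supplies approximate periods of $\tilde S$.

\begin{lemma}\label{lem:periods}
For every $i$ and all $x,x'$ in the unit ball,
\begin{equation}\label{eq:period}
\Delta(\zeta(x-x');\tilde S)\le\tfrac12\big(\kappa_i(x)+\kappa_i(x')\big).
\end{equation}
Moreover, $\sum_i\E\kappa_i(X_i)\le Cd/\tau$.
\end{lemma}
\begin{proof}
By \eqref{eq:submod}, the left side of \eqref{eq:period} is at most $I(\zeta;\tilde S-X_i+x'+\zeta(x-x'))$. Mutual information is at most the average relative entropy of the conditional laws with respect to any fixed law. Taking that law to be $\Law\tilde S$ gives \eqref{eq:period}.

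Next, $\E\kappa_i(X_i)=I(X_i;\tilde S)$. Apply Lemma \ref{lem:blocks} with $M=2$, and let $S'$ be the sum over $\mathcal B_2$. By independence,
\[ \sum_{i\in\mathcal B_1}I(X_i;\tilde S)\le I\big((X_i)_{i\in\mathcal B_1};\tilde S\big)=h(\tilde S)-h(S'+\sqrt\tau G). \]
Gaussians maximize entropy and $A\preceq4A_2$, so $h(\tilde S)\le h(Z_{A_2}+\sqrt\tau G)+d\log2$. Joint convexity of relative entropy, and \eqref{eq:crude} applied to $S'$, give
\begin{align*}
h(Z_{A_2}+\sqrt\tau G)-h(S'+\sqrt\tau G)&=\KL{S'+\sqrt\tau G}{Z_{A_2}+\sqrt\tau G}\\
&\le\frac{\W_2(S',Z_{A_2})^2}{2\tau}\le\frac{6d}{\tau}.
\end{align*}
The same argument bounds the sum over $\mathcal B_2$.
\end{proof}

The second lemma converts approximate periods into smoothness. By a fundamental domain we mean a bounded Borel set whose lattice translates tile $\R^d$ up to null sets.

\begin{lemma}\label{lem:lattice}
Let $v_1,\ldots,v_d$ be a basis of $\R^d$, let $m_1,\ldots,m_d\ge\eta L/4$ be even integers, and put $\Omega=\frac14\sum_jm_jv_jv_j^T$. Let $Y_0$ be uniform on a fundamental domain of $\sum_j\Z v_j$. Suppose that $\tilde S$, $Y_0$ and $N$ are independent, and that $\Cov Y_0$ and $\Cov N$ are both at most $K^2\Id$. Then
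\[ \Delta(N;\tilde S+Y_0)\le\sum_jm_j\Delta(\zeta v_j;\tilde S)+\frac12\log\det(\Id+2K^2\Omega^{-1})+C\tau^8d . \]
\end{lemma}
\begin{proof}
Let $V=\sum_jV_jv_j$, with independent $V_j\sim\mathrm{Bin}(m_j,1/2)$. Then $\Cov V=\Omega$. By \eqref{eq:submod},
\[ \Delta(N;\tilde S+Y_0)\le\Delta(N+V;\tilde S+Y_0)\le\Delta(V;\tilde S)+\Delta(N;Y_0+V). \]
Subadditivity gives $\Delta(V;\tilde S)\le\sum_jm_j\Delta(\zeta v_j;\tilde S)$.

The translates of the domain do not overlap, so $h(Y_0+V)=\sum_jH(V_j)+\log|\det(v_1,\ldots,v_d)|$, where $H$ is Shannon entropy. Appendix \ref{app:binomial} shows that $H(V_j)\ge\frac12\log(2\pi e\,m_j/4)-Cm_j^{-1/2}$. Since $\eta L=\tau^{-16}$,
\[ h(Y_0+V)\ge\tfrac12\log\det(2\pi e\,\Omega)-C\tau^8d . \]
On the other hand, $h(Y_0+V+N)\le\frac12\log\det\big(2\pi e(\Omega+2K^2\Id)\big)$. Subtracting bounds $\Delta(N;Y_0+V)$ and finishes the proof.
\end{proof}

\subsection{Choosing the lattice}

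The basis comes from volume sampling, whose properties are proved in Appendix \ref{app:volume}.

\begin{lemma}\label{lem:volume}
Let $\nu$ be a finite measure, and let $\phi$ be an $\R^k$-valued function with $\int\phi\phi^Td\nu=\Id$. Then $\frac1{k!}\det(\phi(z_1),\ldots,\phi(z_k))^2$ is a probability density with respect to $\nu^{\otimes k}$. Sample $z_1,\ldots,z_k$ from it, and put $\Pi=\sum_j\phi(z_j)\phi(z_j)^T/\|\phi(z_j)\|^2$. For every function $f\ge0$ and every $a>0$,
\[ \E\sum_jf(z_j)=\int f\,\|\phi\|^2d\nu,\qquad\E\log\det(\Id+a\Pi^{-1})\le2k\sqrt a . \]
\end{lemma}

All sampling below is independent of the summands and of $G$. We choose $v_j$ and $m_j\ge\eta L/4$ so that
\begin{equation}\label{eq:goal}
\E\sum_jm_j\Delta(\zeta v_j;\tilde S)\le2\eta\sum_i\E\kappa_i(X_i),\qquad
\lambda_j(A^{-1/2}\Omega A^{-1/2})\ge\frac\eta4\lambda_j(\Pi)\quad(j\le d).
\end{equation}
Here $\lambda_j$ denotes the $j$-th smallest eigenvalue.

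\emph{Equal covariances.} Choose an index $i$ uniformly at random. Apply Lemma \ref{lem:volume} with $\nu=\Law X_i$, $k=d+1$ and $\phi(x)=(1,\Sigma^{-1/2}x)$. This gives affinely independent points $x_0,\ldots,x_d$ in the unit ball, with
\begin{equation}\label{eq:simplex}
\E\sum_{j=0}^d\|x_j\|^2=\frac1n\sum_i\E\|X_i\|^2\big(1+\|X_i\|_{\Sigma^{-1}}^2\big)=P+Q .
\end{equation}
Label the points so that $x_0$ has the least value of $\kappa_i$, and set $v_j=x_j-x_0$. Choose an even integer $m_j$ between $\eta n/\|\phi(x_j)\|^2$ and twice that number. This is possible, and $m_j\ge\eta L/2$, because $\|\phi\|^2\le1+n/L\le2n/L$.

By \eqref{eq:period}, $\Delta(\zeta v_j;\tilde S)\le\kappa_i(x_j)$. The first claim in \eqref{eq:goal} follows from Lemma \ref{lem:volume} with $f=\kappa_i/\|\phi\|^2$, after averaging over $i$. For the second, given $u\in\R^d$, let $\tilde u=(-\langle u,\Sigma^{-1/2}x_0\rangle,u)$. Then $\langle\tilde u,\phi(x_0)\rangle=0$, and so
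\[ \langle u,A^{-1/2}\Omega A^{-1/2}u\rangle=\frac1{4n}\sum_{j=1}^dm_j\langle\tilde u,\phi(x_j)\rangle^2\ge\frac\eta4\langle\tilde u,\Pi\tilde u\rangle . \]
The map $u\mapsto\tilde u$ is linear and $\|\tilde u\|\ge\|u\|$. The min-max principle now gives the second claim.

\emph{Arbitrary covariances.} Apply Lemma \ref{lem:volume} with $k=d$ to the measure $\nu=\frac12\sum_i\Law(i,X_i,X_i')$ and the function $\phi(i,x,x')=A^{-1/2}(x-x')$. For the sampled triples $z_j=(i_j,x_j,x_j')$, set $v_j=x_j-x_j'$. Choose an even $m_j$ between $\eta/\|\phi(z_j)\|^2\ge\eta L/4$ and twice that number.

The first claim in \eqref{eq:goal} follows from \eqref{eq:period} and Lemma \ref{lem:volume}. The second holds because $A^{-1/2}\Omega A^{-1/2}\succeq\frac\eta4\Pi$. Expanding the product also gives
\begin{align}
\E\sum_j\|v_j\|^2&=\frac12\sum_i\E\|D_i\|^2\|D_i\|_{A^{-1}}^2\nonumber\\
&=Q+\sum_i\E\|X_i\|^2\,\E\|X_i\|_{A^{-1}}^2+2P\le2d+2P .\label{eq:edges}
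\end{align}

\subsection{Completing the proof}

It remains to choose the fundamental domain. Partition $\{1,\ldots,d\}$ into consecutive groups $\mathcal G_1,\mathcal G_2,\ldots$. Let $E_l$ be the orthogonal complement of the span of the $v_j$ from the first $l-1$ groups within the span of those from the first $l$ groups. Let $\pi_l$ be the orthogonal projection onto $E_l$.

Choose in each $E_l$ a fundamental domain for $\sum_{j\in\mathcal G_l}\Z\pi_lv_j$. The product of these domains is a fundamental domain for $\sum_j\Z v_j$. To see this, reduce a point by the last group first and proceed backward, as in Babai's algorithm \cite{B86}.

\emph{Arbitrary covariances.} Take groups of size one and $Y_0=\sum_jt_j\pi_jv_j$, with independent $t_j$ uniform on $[-\frac12,\frac12]$. By \eqref{eq:edges}, $\E\|Y_0\|^2\le\frac1{12}(2d+2P)=q$.

\emph{Equal covariances.} Take groups of size $g=\lceil1/\tau\rceil$, the last one possibly smaller. Let $\mathsf A_k$ be the lattice of points of $\Z^{k+1}$ whose coordinates sum to zero, and let $t$ be uniform on its Voronoi cell. Then $t$ is centered and $|t_j|\le1$. By Conway and Sloane \cite{CS82},
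\begin{equation}\label{eq:Ak}
\E\|t\|^2=\frac{k(k+3)}{12(k+1)} .
\end{equation}
By permutation symmetry, $\Cov t$ is $\frac{k+3}{12(k+1)}$ times the projection onto the hyperplane containing $\mathsf A_k$.

For a group of size $k$, the linear map $t\mapsto\sum_{j\in\mathcal G_l\cup\{0\}}t_j\pi_lx_j$ carries $\mathsf A_k$ onto $\sum_{j\in\mathcal G_l}\Z\pi_lv_j$. So the image $Y_l$ of $t$ is uniform on a fundamental domain. Given the points, it satisfies
\[ \|Y_l\|\le g+1,\qquad\E\|Y_l\|^2\le\frac{k+3}{12(k+1)}\sum_{j\in\mathcal G_l\cup\{0\}}\|x_j\|^2\le\frac1{12}\sum_{j\in\mathcal G_l}\|x_j\|^2+\frac14 . \]
Let $Y_0$ be the sum of conditionally independent $Y_l$. If $d\le g$, there is one group, and the first bound on $\E\|Y_l\|^2$ with \eqref{eq:simplex} gives $\E\|Y_0\|^2\le q$. Otherwise there are at most $2\tau d$ groups, and the second bound gives $\E\|Y_0\|^2\le\frac1{12}(P+Q)+\tau d/2\le q+\tau d$.

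\begin{proof}[Proof of Lemma \ref{lem:dither}]
Let $Y=Y_0+\sqrt\tau\,G$. Part (a) follows from the bounds just proved.

Given the sampled data, $Y_0$ is a sum of independent centered vectors that lie in orthogonal subspaces and have norms at most $C/\tau$. Hoeffding's lemma gives (b). It also follows that the conditional covariance of $Y_0$ is at most $K^2\Id$.

For (c), $N$ is independent of the sampled data, so conditioning on those data can only increase $I(N;S+Y+N)$. We may therefore average the bound of Lemma \ref{lem:lattice}. By \eqref{eq:goal} and Lemma \ref{lem:periods}, its first term has mean at most $C\eta d/\tau=C\tau^6d$. Since $A\succeq L\,\Id$, \eqref{eq:goal} also gives $\lambda_j(\Omega)\ge\frac{\eta L}{4}\lambda_j(\Pi)$. We have $8K^2/(\eta L)=8\tau^{12}$, so Lemma \ref{lem:volume} yields
\[ \E\log\det(\Id+2K^2\Omega^{-1})\le\E\log\det(\Id+8\tau^{12}\Pi^{-1})\le C\tau^6d . \]
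This proves (c).
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:lower} and of the lower bound in Theorem \ref{thm:general}}\label{app:lower}

Work in the hyperplane $\sum_jz_j=0$ of $\R^{d+1}$. Let $X_i=e_J-\frac1{d+1}(1,\ldots,1)$ with $J$ uniform. Then $\beta^2=\frac d{d+1}$, the covariance is $\frac1{d+1}\Id$, and $\sqrt nS_n$ lies in a coset of $\mathsf A_d$.

\begin{proof}[Proof of (a)]
Theorem \ref{thm:main} gives the upper bound. For the lower bound, couple $S_n$ and $Z$ optimally, and put $y=\sqrt n(S_n-Z)$. Let $p(z)=\frac{d+1}{18}\sum_jz_j^3$, with gradients taken within the hyperplane. Direct computation gives
\begin{align*}
\E p(X_1)&=\frac{d+1}{18}\cdot\frac{d^3-d}{(d+1)^3}=\frac{d(d-1)}{18(d+1)}=:\gamma,\\
\E\|\nabla p(Z)\|^2&=\frac{(d+1)^2}{36}\Big(\frac{3d^2}{(d+1)^3}-\frac{d(d+2)}{(d+1)^3}\Big)=\gamma .
\end{align*}
We use the identity
\[ \E\|y\|^2=\E\|y-\nabla p(Z)\|^2+2\E\langle y,\nabla p(Z)\rangle-\gamma . \]

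The first term is at least the mean squared distance from $\sqrt nZ+\nabla p(Z)$ to the coset. By the Riemann--Lebesgue lemma, every nontrivial Fourier coefficient of this vector modulo $\mathsf A_d$ tends to zero. So the mean squared distance tends to $\frac{d(d+3)}{12(d+1)}$, by \eqref{eq:Ak}.

For the second term, third moments add, so $\sqrt n\,\E[p(S_n)-p(Z)]=\gamma$. Put $T=\|S_n\|+\|Z\|$, whose sixth moment is bounded in $n$. Taylor's formula, H\"older's inequality and \eqref{eq:crude} give
\begin{align*}
\big|\E\langle y,\nabla p(Z)\rangle-\gamma\big|&\le C_d\sqrt n\,\E\big[\|S_n-Z\|^2T\big]\\
&\le C_d\sqrt n\,\big(\E\|S_n-Z\|^2\big)^{3/4}(\E T^6)^{1/4}\to0 .
\end{align*}
Hence $\liminf\E\|y\|^2\ge\frac{d(d+3)}{12(d+1)}+\gamma=\frac{5d+7}{36}\beta^2$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\hat\mu$ and $\hat\nu$ be the empirical distributions of the $d+1$ coordinates of $\sqrt nS_n$ and $\sqrt nZ$. Matching equal indices shows that, under any coupling,
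\[ \sqrt n\,\|S_n-Z\|\ge\sqrt{d+1}\;\W_2(\hat\mu,\hat\nu). \]
The coordinates of $\sqrt nS_n$ are exchangeable and have bounded fourth moments. Any two of them converge in law to independent centered Poisson variables of variance $\lambda$. By Chebyshev's inequality and uniform integrability, $\hat\mu$ converges to that Poisson law in $\W_2$, in probability. In the same way, $\hat\nu\to\mathcal N(0,\lambda)$. So $\W_2(\hat\mu,\hat\nu)\to w(\lambda)$ in probability, and Fatou's lemma completes the proof.
\end{proof}

For Theorem \ref{thm:general}, take $n=md$, and let $m$ of the summands be uniform on $\{\pm\beta e_j\}$ for each $j\le d$. Then $L=m$, and $\sqrt nS_n$ lies in a coset of $2\beta\Z^d$. As $m\to\infty$, the mean squared distance from $\sqrt nZ$ to this coset tends to $d\beta^2/3$. Hence $\liminf n\W_2(S_n,Z)^2\ge d\beta^2/3$.

\subsection{Proof of Lemma \ref{lem:blocks}}\label{app:blocks}

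For equal covariances, take blocks whose sizes differ by at most one. This suffices because $M/n\le M/L\le\tau$.

In general we use the higher-rank form of the Marcus--Spielman--Srivastava theorem \cite{MSS15}, due independently to Cohen and to Br\"and\'en \cite[Theorems 1.3 and 1.4]{B18}. It states that positive semidefinite matrices with sum $\Id$ and traces at most $\alpha$ can be partitioned into $M$ groups so that each group's sum has operator norm at most $(1+\sqrt{M\alpha})^2/M$.

Apply this to the matrices $A^{-1/2}\Sigma_iA^{-1/2}$, with $\alpha=1/L$. We obtain $A_b\preceq(1+3\sqrt{M/L})A/M$ for all $b$. Subtracting the other blocks from $A$ gives $A_b\succeq(1-3M\sqrt{M/L})A/M$. Finally, $3M\sqrt{M/L}\le\tau$ when $\tau\le\tau_0$.\qed

\subsection{The entropy of a binomial variable}\label{app:binomial}

Let $m=2r$, and let $V$ be a $\mathrm{Bin}(m,1/2)$ variable minus $r$. For integers $|x|\le r$,
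\[ \P(V=x)=\binom{2r}{r}4^{-r}\prod_{j=1}^{|x|}\Big(1-\frac{2j-1}{r+j}\Big)\le\frac1{\sqrt{\pi r}}\exp\Big(-\frac{x^2}{r+|x|}\Big). \]
Since $\E V^2=r/2$ and $\E|V|^3\le Cr^{3/2}$,
\[ H(V)\ge\frac12\log(\pi r)+\frac{\E V^2}{r}-\frac{\E|V|^3}{r^2}\ge\frac12\log\frac{2\pi em}{4}-\frac{C}{\sqrt m}. \]

\subsection{Proof of Lemma \ref{lem:volume}}\label{app:volume}

Appending a vector $\phi(z)$ to $l$ linearly independent vectors multiplies their Gram determinant by the squared distance from $\phi(z)$ to their span. The integral of this factor against $\nu$ is $k-l$. Integrating one variable at a time, the Gram determinant of $l$ vectors has integral $k!/(k-l)!$. In the same way, each $z_j$ has density $\|\phi\|^2/k$. This proves the normalization and the first identity.

The sampling density equals $\frac1{k!}\det\Pi\cdot\prod_j\|\phi(z_j)\|^2$. Therefore
\[ \E\det(\Id+a\Pi^{-1})\le\frac1{k!}\int\det(\Pi+a\,\Id)\prod_j\|\phi(z_j)\|^2\,d\nu^{\otimes k}. \]
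Expand $\det(\Pi+a\,\Id)$ in the principal minors of the Gram matrix of the unit vectors $\phi(z_j)/\|\phi(z_j)\|$. A minor that omits $l$ indices contributes $a^lk^l\,k!/l!$ to the integral. Hence
\[ \E\det(\Id+a\Pi^{-1})\le\sum_{l=0}^k\binom kl\frac{(ak)^l}{l!}\le\sum_{l\ge0}\frac{(k\sqrt a)^{2l}}{(l!)^2}\le e^{2k\sqrt a}. \]
Jensen's inequality finishes the proof.\qed

\end{document}
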